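\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\V}[1]{(\textbf{V#1})}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Principles for a Distinguished Field Space:\\
Entropy, Subsystems and the Uniqueness of the Sorkin-Johnston Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Sorkin-Johnston vacuum of a real scalar field, together with the $L^2$ inner product that defines it, is derived from principles that mention no inner product. Entropic purity is shown to be insufficient on every finite causal set with a nonzero commutator. We supplement it with heredity: a subsystem that is unentangled in the vacuum must be in its own vacuum. Every pure, hereditary and scale covariant prescription then comes from a quadratic form on the space of fields, unique up to a factor. The cluster property and label invariance force this form to be $L^2$. The result holds on four or more elements, which is sharp, and assumes neither quasifreedom nor continuity. With time reversal added, it extends to continuum regions of finite volume.
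\end{abstract}

\section{Introduction}

A causal set \cite{BLMS} has no Killing time with which to define positive frequency, so the vacuum of a field on it has to be built from other data. The Sorkin-Johnston (SJ) prescription \cite{Johnston,Sorkin11,AAS} uses the commutator $i\Delta$, and takes the Wightman matrix to be its positive part, $W=\pos(i\Delta)$. Taking a positive part requires an inner product on the space of fields, and $L^2$ is the one used.

The characterisations of this state known to us all take the inner product as given. The ground state condition $W\overline W=0$ of refs.~\cite{AAS,Sorkin17} is an $L^2$ orthogonality, and the geometric quantization of ref.~\cite{HMR} starts from a symplectic space with an inner product. The choice matters, since other inner products give other states \cite{BF,Sorkin17,Wingham}. Jones \cite{Jones} argued that, with $L^2$ assumed, vanishing entropy singles out the SJ state among quasifree states. He left open which principles could fix the inner product itself.

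We answer that question, and in doing so correct and strengthen the uniqueness statement. We first show that vanishing entropy always leaves a continuum of symmetric candidates, so that a further principle is needed. The one we propose concerns subsystems of zero entanglement entropy. We will see that it produces a quadratic form on field space (Theorem~\ref{thm:form}), and that clustering and label invariance then leave only the SJ state, both on causal sets (Theorem~\ref{thm:sj}) and in the continuum (Theorem~\ref{thm:cont}).

\section{Covariant Field Theory Preliminaries}

\subsection{Commutators and Wightman Matrices}

Let $X$ be a finite causal set with $N$ elements, and let $E=\R^X$ be the space of field configurations. The Peierls relation \cite{Peierls} reads
\begin{equation}
[\phi(x),\phi(y)]=i\Delta(x,y),\qquad \Delta=G^R-G^A .
\end{equation}
By a \emph{theory} we mean any real antisymmetric matrix $\Delta$. More generally, $E$ may be any real vector space and $\Delta$ any antisymmetric tensor of finite rank in $E\otimes E$. We keep matrix notation, with $uv^T=u\otimes v$ and $uv^\dagger=u\otimes\bar v$, so that no inner product is implied.

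The space of solutions is $R=\im\Delta$, of even dimension $2n$. The equation of motion states that $f^T\phi=0$ whenever $\Delta f=0$. On $R$ we have the symplectic form $\sigma$, and on its complexification $R_\C$ the Hermitian form $h$,
\begin{equation}
\sigma(\Delta f,v):=f^Tv,\qquad h(u,v):=i\sigma(\bar u,v).
\end{equation}
Conjugation reverses the sign of $h$, so its signature is $(n,n)$. The pair $(R,\sigma)$ determines $\Delta$, and every such pair occurs.

A state, quasifree or not, has a \emph{Wightman matrix} $W=\langle\phi\phi^T\rangle$ obeying
\begin{equation}\label{wightman}
W=W^\dagger\ge0,\qquad W-\overline W=i\Delta,\qquad \im W\subset R_\C .
\end{equation}

\subsection{Modes}

A \emph{mode} is a vector $u=a+ib\in E_\C$ whose real and imaginary parts are linearly independent. We write $\Pi(u)$ for the real plane that they span, oriented by $(a,b)$. Multiplying $u$ by a nonzero complex number leaves $\Pi(u)$ unchanged. Up to such a factor, the modes with this oriented plane are the vectors $a+zb$ with $\Im z>0$.

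Each mode defines a one-oscillator theory $\Delta_u$ by
\begin{equation}\label{single}
i\Delta_u:=uu^\dagger-\bar uu^T,\qquad\text{that is,}\qquad \Delta_u=2(ba^T-ab^T).
\end{equation}
Two modes have the same oriented plane exactly when their theories differ by a positive factor. For a mode $u=a+ib$ in $R_\C$ we also note that
\begin{equation}\label{hsign}
h(u,u)=-2\sigma(a,b).
\end{equation}

\section{Global Entropy and Purity}

By Williamson's theorem \cite{Williamson}, any $W$ obeying \eqref{wightman} admits a basis $u_1,\bar u_1,\dots,u_n,\bar u_n$ of $R_\C$ such that
\begin{equation}
\Delta=\sum_k\Delta_{u_k},\qquad
W=\sum_k\Big[(1+\nu_k)\,u_ku_k^\dagger+\nu_k\,\bar u_ku_k^T\Big],\qquad \nu_k\ge0 .
\end{equation}
Sorkin's spacetime entropy \cite{Sorkin14,Jones,JY} is a sum over the eigenvalues $\zeta$ of $-i\Delta^{-1}W$,
\begin{equation}
S(W)=\sum_\zeta\zeta\ln|\zeta|=\sum_k\big[(1+\nu_k)\ln(1+\nu_k)-\nu_k\ln\nu_k\big].
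\end{equation}
As in ref.~\cite{Jones}, we call $W$ \emph{pure} when $S(W)=0$. This happens exactly when every $\nu_k$ vanishes, or equivalently when $\rank W=n$.

For pure $W$, the space $P=\im W$ is a \emph{polarisation}: an $n$-dimensional subspace of $R_\C$ on which $\sigma$ vanishes and $h$ is positive definite. Conversely, each polarisation is the image of exactly one pure Wightman matrix, namely $\sum_ku_ku_k^\dagger$ for any $h$-orthonormal basis of $P$. Every nonzero vector of a polarisation is a mode.

Purity in this sense makes quasifreedom redundant, as is well known (cf.~ref.~\cite{Kay}). Expanding $\phi=\sum_k(u_ka_k+\bar u_ka_k^\dagger)$, we have $\langle a_k^\dagger a_k\rangle=\nu_k=0$. By the Cauchy-Schwarz inequality all nonconstant normal ordered monomials then have zero expectation, so the state is the Fock vacuum.

Purity does not, however, select a state. For a real positive definite matrix $Q$, define
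\begin{equation}\label{WQ}
W_Q(\Delta):=Q^{-1/2}\pos\!\big(iQ^{1/2}\Delta Q^{1/2}\big)\,Q^{-1/2}.
\end{equation}
This obeys \eqref{wightman} and has rank $n$, so it is pure. It also satisfies $W_Q^TQW_Q=0$, because the positive and negative parts of a Hermitian matrix annihilate each other. The SJ state is the case $Q=1$.

\begin{proposition}\label{prop:many}
Let $\Delta\ne0$ vanish on unrelated pairs of the finite causal set $X$, and be invariant under its automorphisms. Then $\Delta$ has a continuum of pure, automorphism invariant Wightman matrices.
\end{proposition}

\begin{proof}
Choose $x$ whose row in $\Delta$ is nonzero, and let $Y$ be its orbit under the automorphisms. An orbit in a finite poset is an antichain, so $\Delta$ vanishes on $Y\times Y$. Let $1_Y$ be the diagonal projection onto $Y$. The matrices \eqref{WQ} with $Q=1+t1_Y$, $t\ge0$, are pure and invariant.

Suppose two values of $t$ give the same $W$. Then $W^T1_YW=0$, so the $Y\times Y$ block $W_Y$ obeys $W_Y^TW_Y=0$. This block is real, hence zero. Thus $W(x,x)=0$, and by positivity the row of $x$ vanishes in $W$, and so in $\Delta$. This is a contradiction.
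\end{proof}

The implication stated in ref.~\cite{Jones} therefore needs an additional hypothesis, even when $S$ is computed with $L^2$ matrix products. The argument there infers from the Williamson basis that $\Delta$ commutes with $H=W+\overline W$. The change to that basis is symplectic but in general not orthogonal, so it does not preserve matrix products. For example, on the two-element chain
\begin{equation}
\Delta=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
H=\begin{pmatrix}\cosh r&\sinh r\\ \sinh r&\cosh r\end{pmatrix}
\end{equation}
give a pure $W=\frac12(H+i\Delta)$ for every $r$, but commute only for $r=0$.

\section{Distinguished Field Space and Vacuum Construction}

A \emph{prescription} on $E$ assigns to each theory $\Delta$ a state, with Wightman matrix $W(\Delta)$. Our principles constrain the prescription as a whole, and we stress that it is required to accept every theory. This is natural for a rule whose only input is the Green matrix, since every antisymmetric matrix is $G^R-G^A$ for a retarded matrix on a chain.

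A \emph{splitting} of a theory is a decomposition $\Delta=\Delta_1+\Delta_2$ with $R=R_1\oplus R_2$, where $R_j=\im\Delta_j$. The spaces $R_j$ are then $\sigma$-orthogonal. If $\pi_j$ are the projections of this direct sum, the fields $\phi_j=\pi_j\phi$ commute with each other, add up to $\phi$, and have commutators $i\Delta_j$. The subsystem $\phi_1$ has the reduced Wightman matrix $W_1=\pi_1W(\Delta)\pi_1^T$. In a pure state, $S(W_1)$ is its entanglement entropy with $\phi_2$.

We impose the following principles.
\begin{itemize}
\item[\textbf{V1}] Purity: $S(W(\Delta))=0$.
\item[\textbf{V2}] Heredity: for every splitting, $S(W_1)=0$ implies $W_1=W(\Delta_1)$.
\item[\textbf{V3}] Scale Covariance: $W(c\Delta)=cW(\Delta)$ for all $c>0$.
\item[\textbf{V4}] Cluster Property: if $\Delta$ vanishes between $Y\subset X$ and its complement, so does $W(\Delta)$.
\item[\textbf{V5}] Label Invariance: $W(g\Delta g^T)=gW(\Delta)g^T$ for every permutation $g$ of $X$.
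\end{itemize}
We will also refer to time reversal (\textbf{T}), meaning $W(-\Delta)=\overline{W(\Delta)}$. It is not assumed on the causal set.

The new principle is \V2. An unentangled subsystem is a complete quantum field in a pure state, so the prescription should return that state when applied to it directly. In particular, each oscillator of a Fock vacuum should be in its own vacuum. Principle \V3 says that the unit of the field is immaterial. None of the principles refers to an inner product on $E$, and the first three make sense on any real vector space.

\subsection{Vacua from Quadratic Forms}

Let $Q$ be a complex symmetric bilinear form on $E_\C$, and write $Q(u)=Q(u,u)$. We call $Q$ \emph{anisotropic} if $Q(a)\neq0$ for every real $a\ne0$, and we call $u\ne0$ \emph{null} if $Q(u)=0$. The null vectors of an anisotropic form are modes. The following lemma is essentially contained in Sj\"ostrand's analysis of elliptic quadratic forms \cite{Sjostrand}. We include a proof.

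\begin{lemma}\label{lem:Q}
Let $\dim E\ge3$ and let $Q$ be anisotropic.
\begin{enumerate}
\item[(a)] For independent real $a,b$, the polynomial $z\mapsto Q(a+zb)$ has one root $z_+$ in the upper half plane and one root $z_-$ in the lower. Thus each oriented plane carries exactly one null mode up to a factor, and
\begin{equation}\label{roots}
Q(a)/Q(b)=z_+z_- .
\end{equation}
\item[(b)] Each theory has exactly one polarisation on which $Q$ vanishes.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The polynomial has degree two and no real roots. In a space of finite dimension at least three, the independent pairs $(a,b)$ form a connected set. The number $k$ of roots in the upper half plane is therefore constant. Replacing $b$ by $-b$ gives $k=2-k$.

(b) Take a subspace containing $R$, of finite dimension at least three. A product $z_+z_-$ is never real and negative. By \eqref{roots}, the phases of $Q$ on a sphere in this subspace form a closed arc with no antipodal pair, and so an arc shorter than $\pi$. After multiplying $Q$ by a phase, we may assume that $\Re Q$ is positive definite on $R$.

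Define $A$ on $R_\C$ by $Q(u,v)=\sigma(u,Av)$. As $Q$ is symmetric, $e^{itA}$ preserves $\sigma$. For $u=a+ib\ne0$,
\begin{equation}\label{dissip}
\Im h(u,Au)=\Re Q(\bar u,u)=\Re\big(Q(a)+Q(b)\big)>0 .
\end{equation}
An eigenvector with eigenvalue $\lambda$ thus has $h(u,u)\Im\lambda>0$. Hence $R_\C=P_+\oplus P_-$, where $P_\pm$ are the spectral subspaces of $A$ for the two open half planes.

By \eqref{dissip}, $h(e^{itA}u,e^{itA}u)$ is strictly decreasing in $t$. On $P_\pm$ the flow tends to zero as $t\to\pm\infty$. It follows that $h$ is positive on $P_+$ and negative on $P_-$, so both have dimension $n$. It also follows that $\sigma$ vanishes on $P_+$. Since $AP_+\subset P_+$, so does $Q$.

Conversely, let $Q$ vanish on a polarisation $P$. Then $AP$ is $\sigma$-orthogonal to $P$, so $AP\subset P$. Positivity of $h$ puts the eigenvalues of $A|_P$ in the upper half plane, and so $P=P_+$.
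\end{proof}

We write $W_Q(\Delta)$ for the pure Wightman matrix of this polarisation. For a real positive definite $Q$ it agrees with \eqref{WQ}, by uniqueness.

\begin{lemma}\label{lem:her}
The prescription $W_Q$ obeys \V1, \V2 and \V3.
\end{lemma}

\begin{proof}
Purity holds by definition. Rescaling $\Delta$ by $c>0$ divides $h$ by $c$ and leaves the polarisation unchanged, which gives \V3.

For \V2, let $P$ be the polarisation and $\dim R_j=2n_j$. The image of $W_1$ is $\pi_1P$. If $W_1$ is pure this has dimension $n_1$, so $P_2:=P\cap(R_2)_\C$ has dimension $n_2$, and $(R_2)_\C=P_2\oplus\overline{P_2}$. Let $P_1$ be the $h$-orthogonal complement of $P_2$ in $P$. It is $\sigma$-orthogonal to both $P_2$ and $\overline{P_2}$, so it lies in $(R_1)_\C$. Hence $\pi_1P=P_1\subset P$, and $Q$ vanishes on the polarisation of $W_1$. By uniqueness, $W_1=W_Q(\Delta_1)$.
\end{proof}

\subsection{The Field Space from Heredity}

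Our central result is that there are no other examples. It is similar in spirit to Gleason's theorem \cite{Gleason} and to Csisz\'ar's axiomatic derivation of least squares \cite{Csiszar}, where consistency between overlapping subsystems also forces a quadratic form. Neither result is used.

\begin{theorem}\label{thm:form}
Let $E$ be a real vector space of dimension at least four, possibly infinite. A prescription on $E$ obeys \V1, \V2 and \V3 if and only if it is $W_Q$ for an anisotropic form $Q$. The form is unique up to a complex factor. It can be taken to be a real inner product if and only if (\textbf{T}) holds.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:her} gives one direction. For the other, take a prescription obeying \V1--\V3, and let $P(\Delta)$ be the polarisation of $W(\Delta)$. Define
\begin{equation}
\cN:=\{\text{modes }u:\ W(\Delta_u)=uu^\dagger\}.
\end{equation}
This set has two properties.
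\begin{itemize}
\item[(N1)] It is closed under nonzero complex multiples, and each oriented plane is $\Pi(u)$ for some $u\in\cN$, unique up to a factor.
\item[(N2)] For every $\Delta$, it contains all nonzero vectors of $P(\Delta)$.
\end{itemize}
In (N1), closure follows from \V3, and existence from \V1 applied to theories of rank two. For uniqueness, if $u,v\in\cN$ have the same oriented plane, then $\Delta_v=c\Delta_u$ with $c>0$, so $vv^\dagger=c\,uu^\dagger$ by \V3. For (N2), extend a unit vector $u_1\in P(\Delta)$ to an $h$-orthonormal basis. The splitting with $\Delta_1=\Delta_{u_1}$ has $W_1=u_1u_1^\dagger$, which is pure, so $u_1\in\cN$ by \V2.

We will show that $\cN$ is the set of null vectors of a quadratic form. The idea is that in four dimensions it contains two families of projective lines, with each line of one family meeting each line of the other. Such a configuration lies on a quadric.

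\medskip\noindent\emph{Step 1: Two types of vacuum plane.}
Fix an oriented four-dimensional subspace $F\subset E$. Call a complex two-dimensional subspace $P\subset F_\C$ a \emph{vacuum plane} if all its nonzero vectors lie in $\cN$. Such a $P$ contains no nonzero real or purely imaginary vector. Hence
\[
P=\{a+iJa:\ a\in F\}
\]
for a real linear map $J$, and closure under multiplication by $i$ gives $J^2=-1$. The \emph{type} of $P$ is the orientation, $+$ or $-$, of the bases $(a_1,Ja_1,a_2,Ja_2)$. Note that $J$ and $-J$ have the same orientation.

The type of a symplectic form $\sigma$ on $F$ is the sign of $\sigma\wedge\sigma$. Write $P(\sigma)$ for the polarisation assigned to the corresponding theory. By (N2) it is a vacuum plane. Evaluating $\sigma\wedge\sigma$ on the real and imaginary parts of an $h$-orthonormal basis shows that $P(\sigma)$ has the same type as $\sigma$. We will use two observations.
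\begin{itemize}
\item[(i)] Any two homogeneous real linear conditions on a 2-form are met by a symplectic form of either type. Indeed, for a coframe $\theta^j$ of the desired orientation, every nonzero combination of
\[
\theta^1\wedge\theta^2+\theta^3\wedge\theta^4,\quad
\theta^1\wedge\theta^3+\theta^4\wedge\theta^2,\quad
\theta^1\wedge\theta^4+\theta^2\wedge\theta^3
\]
has square a positive multiple of $\theta^1\wedge\theta^2\wedge\theta^3\wedge\theta^4$.
\item[(ii)] If $\sigma$ vanishes on a real plane $\Pi$, then $P(\sigma)\cap\Pi_\C=0$. This follows from \eqref{hsign} and the positivity of $h$.
\end{itemize}
There are at least three vacuum planes of each type. For, given at most two, pick a mode in each, and use (i) to find $\sigma$ of that type vanishing on the planes of these modes. By (ii), $P(\sigma)$ is a new one.

\medskip\noindent\emph{Step 2: Vacuum planes of opposite type intersect.}\footnote{This step is a linear version of a fact about great circle fibrations of $S^3$, which is visible in their description by Gluck and Warner \cite{GW}.}
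Let $P,P'$ have opposite types, with complex structures $J,J'$. The map $B=1+JJ'$ satisfies
\[
JB=J-J'=B(-J').
\]
If $B$ is invertible, it carries the orientation of $-J'$ to that of $J$, and so reverses orientation. In any case, then, $\det B\le0$. By the intermediate value theorem, $1+sJJ'$ annihilates some $a\ne0$ for some $s\in(0,1]$. This says that $Ja=sJ'a$. The modes $a+iJa\in P$ and $a+iJ'a\in P'$ thus have the same oriented plane. By (N1) they are proportional, so $P\cap P'\ne0$.

\medskip\noindent\emph{Step 3: Distinct vacuum planes of the same type meet only in zero.}
Suppose that $P_1\ne P_2$ have the same type and share a mode $u$. Then $L=P_1+P_2$ has dimension three. The space $L\cap\overline L$ has dimension at least two and is invariant under conjugation, so it contains $\Pi_\C$ for some real plane $\Pi$.

By (i), choose $\sigma$ of the opposite type vanishing on $\Pi$ and on $\Pi(u)$. By Step 2, $P(\sigma)$ meets both $P_1$ and $P_2$. By (ii) it does not contain $u$, so it meets them in different lines. Therefore $P(\sigma)\subset L$. Two planes in the three-dimensional space $L$ must intersect, so $P(\sigma)\cap\Pi_\C\ne0$. This contradicts (ii).

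\medskip\noindent\emph{Step 4: The vacuum planes lie on a quadric.}
Take three vacuum planes $P_1,P_2,P_3$ of type $+$. By Step 3, $F_\C=P_1\oplus P_2$, and $P_3$ is the graph of an isomorphism $P_1\to P_2$. We can therefore identify $F_\C$ with $\C^2\otimes\C^2$ so that $P_j=\alpha_j\otimes\C^2$, where $\alpha_3=\alpha_1+\alpha_2$.

A plane meeting all three is spanned by vectors $\alpha_1\otimes\beta$ and $\alpha_2\otimes\beta'$. It meets $P_3$ only if $\beta'$ is proportional to $\beta$. By Step 2, every vacuum plane of type $-$ thus has the form $\C^2\otimes\beta$. There are at least three of these, so the same argument with the factors exchanged shows that every vacuum plane of type $+$ has the form $\alpha\otimes\C^2$.

\medskip\noindent\emph{Step 5: The whole quadric is filled.}
We claim that $\alpha_0\otimes\C^2$ is a vacuum plane for every $\alpha_0\neq0$. Fix a basis $\beta_1,\beta_2$ of $\C^2$. To a 2-form $\sigma$ associate the homogeneous quadratic polynomial
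\[
p_\sigma(\alpha):=\sigma(\alpha\otimes\beta_1,\ \alpha\otimes\beta_2),
\]
which vanishes at $\alpha$ exactly when $\sigma$ vanishes on $\alpha\otimes\C^2$. Its three coefficients are the values of $\sigma$ on three linearly independent bivectors. The complex forms with $p_\sigma\equiv0$ therefore make up a space of complex dimension three, and the real ones a space of real dimension at most three.

The real forms with $p_\sigma(\alpha_0)=0$ make up a space of real dimension at least four. Within it, the symplectic forms of type $+$ are an open set, which is nonempty by (i). We can therefore choose $\sigma$ of type $+$ with $p_\sigma(\alpha_0)=0$ and $p_\sigma\not\equiv0$.

Now $P(\sigma)$ and $P(-\sigma)$ are vacuum planes of type $+$ on which $\sigma$ vanishes. They are distinct, as $h$ has opposite signs on them. By Step 4 they give two distinct roots of $p_\sigma$ in $\C P^1$. There are no further roots, so one of them is $\alpha_0\otimes\C^2$. This proves the claim.

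Let $Q_F$ be the determinant on $\C^2\otimes\C^2$, a quadratic form whose null vectors are the products $\alpha\otimes\beta$. We have shown that they all lie in $\cN$. None of them is real, so $Q_F$ is anisotropic. By Lemma~\ref{lem:Q}(a) every oriented plane in $F$ carries one of them. By (N1), then, $\cN\cap F_\C$ is exactly the set of null vectors of $Q_F$.

\medskip\noindent\emph{Step 6: Gluing.}
Fix a real $b\ne0$. For each four-dimensional $F$ containing $b$, normalise $Q_F(b)=1$. For real $a\in F$ independent of $b$, equation \eqref{roots} expresses $Q_F(a)$ through the two values of $z$ with $a+zb\in\cN$. So $Q(a):=Q_F(a)$ does not depend on $F$. Set
\[
Q(a,a'):=\tfrac14\big(Q(a+a')-Q(a-a')\big).
\]
Any three vectors lie in a common $F$ with $b$, so this is bilinear. Extended to $E_\C$, it is an anisotropic form whose set of null vectors is $\cN$. By (N2) it vanishes on every $P(\Delta)$, and Lemma~\ref{lem:Q}(b) gives $W=W_Q$.

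For any anisotropic $Q'$, the set $\cN$ of the prescription $W_{Q'}$ is the set of null vectors of $Q'$. By \eqref{roots} this set determines $Q'$ up to a factor, which proves uniqueness.

Finally, (\textbf{T}) makes $\cN$ invariant under conjugation. Then $z_-=\bar z_+$ in \eqref{roots}, and $Q(a)=|z_+|^2>0$, so $Q$ is a real inner product. Conversely, if $Q$ is real then $\overline{P(\Delta)}$ is a polarisation for $-\Delta$ on which $Q$ vanishes, which gives (\textbf{T}).
\end{proof}

\subsection{The $L^2$ Field Space}

The remaining two principles determine $Q$.

\begin{theorem}\label{thm:sj}
Let $N\ge4$. The prescriptions on $\R^X$ obeying \V1--\V4 are exactly the $W_Q$ with $Q$ anisotropic and diagonal,
\[
Q(u,v)=\sum_xw_x\,u(x)v(x).
\]
The only prescription obeying \V1--\V5 is $W(\Delta)=\pos(i\Delta)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:form} we have $W=W_Q$. Let $\Pi$ and $\Pi'$ be real planes of functions supported in $Y$ and in its complement respectively. Take any null modes $u\in\Pi_\C$ and $v\in\Pi'_\C$, and put $\Delta=\Delta_u+\Delta_v$.

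By \V4, $W(\Delta)$ consists of two blocks, which are Wightman matrices for $\Delta_u$ and $\Delta_v$. Its rank is two, so each block has rank one. The polarisation is thus spanned by two null modes with the oriented planes $\Pi(u)$ and $\Pi(v)$. By Lemma~\ref{lem:Q}(a) these are multiples of $u$ and $v$, and so $Q(u,v)=0$. The two null directions of a plane span its complexification, whence
\begin{equation}\label{local}
Q(\Pi,\Pi')=0 .
\end{equation}
As $N\ge4$, any two distinct elements can be separated by a set $Y$ such that $Y$ and its complement each have at least two elements. So $Q$ is diagonal.

Conversely, let $Q$ be diagonal and $\Delta$ block diagonal. Then $Q$ vanishes on the direct sum of the polarisations of the blocks, and \V4 follows by uniqueness.

Under \V5, each permutation $g$ preserves $\cN$, so $Q(gu)=c_gQ(u)$ for a constant $c_g$. Taking $u$ to be a constant function gives $c_g=1$. All the weights $w_x$ are therefore equal, and \eqref{WQ} gives $W(\Delta)=\pos(i\Delta)$. This prescription clearly obeys \V5.
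\end{proof}

On any causal set with at least four elements, we have thus obtained
\begin{equation}
\mathbf{V1}\wedge\mathbf{V2}\wedge\mathbf{V3}\wedge\mathbf{V4}\wedge\mathbf{V5}
\quad\Longleftrightarrow\quad
W=\pos\big(i(G^R-G^A)\big).
\end{equation}
Quasifreedom, time reversal, continuity in $\Delta$ and the $L^2$ inner product are all consequences.

Let us note how much each principle does. Without \V5 we may take unequal weights. Positive weights give the discrete analogues of the softened states of refs.~\cite{BF,Sorkin17}, so \V1--\V4 and (\textbf{T}) characterise that family. Without \V4 we may take $Q(u)=\sum_xu(x)^2+\big(\sum_xu(x)\big)^2$. Without \V1 we may take $W=\sqrt{-\Delta^2}+\frac i2\Delta$, which has no nonzero pure subsystem. We do not know whether \V3 can be dropped.

Without \V2, the weights may depend on the theory. Take $w_x=(\Delta^T\Delta)_{xx}$, replacing zero weights by $1$, which has no effect as all solutions vanish at those elements. The resulting prescription obeys \V1, \V3, \V4 and \V5. Now let $\Delta$ have as its only nonzero entries $\Delta(2,1)=\Delta(3,1)=1$ and their transposes. Then $W(1,1)/W(2,2)$ equals $1$ for this prescription and $2$ for the SJ state. On three elements every splitting is trivial, so \V2 is vacuous there. The same example therefore shows that $N\ge4$ is sharp.

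\subsection{Continuum Regions}

Let $M$ be a spacetime region of finite volume, and take $E=L^p(M;\R)$ for some $1\le p\le\infty$. This only specifies which functions may serve as modes, since the norm does not enter the principles. In \V4 we let $Y$ be any measurable set. In \V5 we let $g$ be any volume preserving measurable bijection, with null sets ignored throughout.

A Klein-Gordon field has infinitely many modes, so we must say what purity and heredity mean for it. Write its two-point distribution as $W(f,f')=\langle\kappa\bar f,\kappa f'\rangle$, where $\kappa$ maps test functions linearly onto a dense subspace of the one-particle space. Purity means that the real test functions already have dense image \cite{KW}. Write $Wf$ for the distribution $W(\cdot,f)$.

If $\kappa f\ne0$, the unit vector $\psi=\kappa f/\|\kappa f\|$ splits off an unentangled oscillator,
\begin{equation}\label{osc}
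\phi=ua_\psi+\bar ua_\psi^\dagger+\phi',\qquad u=Wf/\|\kappa f\| .
\end{equation}
Here $u$ is a mode. Indeed, if $e^{i\theta}u$ were real, then $\Im\langle\kappa f',e^{i\theta}\psi\rangle$ would vanish for all real $f'$, contradicting purity. The oscillator has the pure Wightman kernel $uu^\dagger$, so heredity demands that $W(\Delta_u)=uu^\dagger$.

\begin{theorem}\label{thm:cont}
\begin{enumerate}
\item[(a)] A prescription for the finite rank theories on $L^p(M)$ obeying \V1--\V5 and (\textbf{T}) exists if and only if $p\ge2$. It is then the SJ prescription of $L^2(M)$.
\item[(b)] Let $\Delta$ be a commutator of any rank that is bounded on $L^2(M)$. Suppose that the prescription is extended to $\Delta$ by a pure $W$, with $Wf\in L^p$ for all test functions $f$, and that heredity holds for the oscillators \eqref{osc}. Then $W=\pos(i\Delta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
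(a) By Theorem~\ref{thm:form}, the prescription is $W_Q$ for a real inner product $Q$ on $L^p$, which is not yet known to be continuous. The argument for \eqref{local} shows that functions with disjoint supports are $Q$-orthogonal. The constant function again shows that $Q$ is invariant under every $g$.

Any two sets of equal volume are related by some $g$. So $Q(1_Y)$ is a nonnegative, finitely additive function of $\vol Y$ alone, and is therefore proportional to $\vol Y$. After normalising, $Q(f)=\int f^2$ for all simple functions $f$.

We claim that $Q$ is bounded on the unit ball of $L^p$. Suppose not, and choose disjoint sets $Y_k$ of volume $2^{-k}\vol M$ for $k\ge1$. Since $M$ is a disjoint union of $2^k$ relabelled copies of $Y_k$, the form is unbounded on the unit ball of each $L^p(Y_k)$. Pick $f_k$ supported in $Y_k$ with $\|f_k\|_p\le2^{-k}$ and $Q(f_k)\ge k$. Then $f=\sum_kf_k$ lies in $L^p$, and
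\[
Q(f)=Q(f_k)+Q(f-f_k)\ge k\qquad\text{for every }k,
\]
which is impossible. This proves the claim.

For $p<2$, the bound applied to $1_Y$ gives $\vol Y\le C(\vol Y)^{2/p}$, which fails for small $Y$. So no prescription exists. For $p\ge2$, both $Q(f)$ and $\int f^2$ are continuous on $L^p$, and they agree on the dense set of simple functions. So $Q$ is the $L^2$ inner product. Conversely, for $p\ge2$ this form defines a prescription, which obeys the principles by the same arguments as on a finite set.

(b) By heredity and part (a), each nonzero $Wf$ is null, so $\int(Wf)^2=0$ for all complex test functions $f$. Polarising gives $\int(Wf)(Wf')=0$. Since $\overline{Wf}=\overline W\bar f$, the ranges of $W$ and $\overline W$ are orthogonal in $L^2$. From $W-\overline W=i\Delta$ we obtain
\[
\|Wf\|_2^2+\|\overline Wf\|_2^2=\|\Delta f\|_2^2 .
\]
Thus $W$ and $\overline W$ extend to bounded positive operators, with product zero and difference $i\Delta$. They are therefore the positive and negative parts of $i\Delta$.
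\end{proof}

Part (b) applies to the Klein-Gordon field on a relatively compact, causally convex open region of a globally hyperbolic spacetime. There $\Delta$ is bounded on $L^2$ and the SJ state is pure \cite{FV}. For $p=2$ that state meets the hypotheses of (b), because $W\overline W=0$ makes every nonzero $Wf$ null. We have not treated regions of infinite volume.

\subsection{Relation to the Wightman Axioms}

Positivity, hermiticity and spacelike commutativity are contained in \eqref{wightman} and the Peierls relation. Principle \V4 is a weak form of the cluster axiom, applying only to regions between which the commutator vanishes entirely. Principle \V5 contains the generalisation of Poincar\'e invariance used in ref.~\cite{Jones}, as the case where $g$ fixes $\Delta$. It also says that the prescription consults no background structure other than the volume. By contrast, Theorem~\ref{thm:form} allows the prescription to depend on the causal order, or on any other fixed data.

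The role of the spectrum condition is played by heredity. Let $Q$ be a real inner product on $\R^X$. It vanishes on the polarisation of $W_Q$, and we may choose an $h$-orthonormal basis there that diagonalises the positive Hermitian form $Q(\bar u,v)$. Then
\begin{equation}
\sum_{x,y}Q_{xy}\,\phi(x)\phi(y)=\sum_kQ(\bar u_k,u_k)\,\big(2a_k^\dagger a_k+1\big),
\end{equation}
so $W_Q$ is the unique ground state of this operator. Theorem~\ref{thm:form} thus says that a pure, scale covariant, time reversal invariant prescription is hereditary exactly when all its vacua are ground states of one positive quadratic functional. Theorem~\ref{thm:sj} identifies that functional as $\sum_x\phi(x)^2$.

The Hadamard condition, which usually replaces the spectrum condition in curved spacetime, is incompatible with our list. On an ultrastatic slab with compact spatial sections, the SJ state of a massive field fails to be Hadamard for almost every duration \cite{FV}. In a Hadamard state on such a slab, each $Wf$ is a smooth solution, which extends smoothly past the slab and is therefore bounded. By Theorem~\ref{thm:cont}, any prescription that gives Hadamard states for those durations must give up one of our principles. The softened states \cite{BF}, which introduce a weight function, give up \V5.

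\begin{thebibliography}{99}

\bibitem{BLMS} L.~Bombelli, J.~Lee, D.~Meyer and R.~D.~Sorkin, Space-time as a causal set, \emph{Phys. Rev. Lett.} \textbf{59}, 521 (1987).

\bibitem{Johnston} S.~Johnston, Feynman propagator for a free scalar field on a causal set, \emph{Phys. Rev. Lett.} \textbf{103}, 180401 (2009).

\bibitem{Sorkin11} R.~D.~Sorkin, Scalar field theory on a causal set in histories form, \emph{J. Phys. Conf. Ser.} \textbf{306}, 012017 (2011).

\bibitem{AAS} N.~Afshordi, S.~Aslanbeigi and R.~D.~Sorkin, A distinguished vacuum state for a quantum field in a curved spacetime: formalism, features, and cosmology, \emph{JHEP} \textbf{08}, 137 (2012).

\bibitem{Sorkin17} R.~D.~Sorkin, From Green function to quantum field, \emph{Int. J. Geom. Meth. Mod. Phys.} \textbf{14}, 1740007 (2017).

\bibitem{HMR} E.~Hawkins, C.~Minz and K.~Rejzner, Quantization, dequantization, and distinguished states, arXiv:2207.05667.

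\bibitem{BF} M.~Brum and K.~Fredenhagen, ``Vacuum-like'' Hadamard states for quantum fields on curved spacetimes, \emph{Class. Quantum Grav.} \textbf{31}, 025024 (2014).

\bibitem{Wingham} F.~L.~Wingham, \emph{Generalised Sorkin-Johnston and Brum-Fredenhagen States for Quantum Fields on Curved Spacetimes}, PhD thesis, University of York (2018).

\bibitem{Jones} J.~Y.~L.~Jones, Principles for a distinguished global vacuum: entropy and the vacuum state in causal set theory, arXiv:2412.07832.

\bibitem{Peierls} R.~E.~Peierls, The commutation laws of relativistic field theory, \emph{Proc. R. Soc. Lond. A} \textbf{214}, 143 (1952).

\bibitem{Williamson} J.~Williamson, On the algebraic problem concerning the normal forms of linear dynamical systems, \emph{Amer. J. Math.} \textbf{58}, 141 (1936).

\bibitem{Sorkin14} R.~D.~Sorkin, Expressing entropy globally in terms of (4D) field-correlations, \emph{J. Phys. Conf. Ser.} \textbf{484}, 012004 (2014).

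\bibitem{JY} J.~Y.~L.~Jones and Y.~K.~Yazdi, Spectral spacetime entropy for quasifree theories, arXiv:2602.16782.

\bibitem{Kay} B.~S.~Kay, Sufficient conditions for quasifree states and an improved uniqueness theorem for quantum fields on space-times with horizons, \emph{J. Math. Phys.} \textbf{34}, 4519 (1993).

\bibitem{Sjostrand} J.~Sj\"ostrand, Parametrices for pseudodifferential operators with multiple characteristics, \emph{Ark. Mat.} \textbf{12}, 85 (1974).

\bibitem{Gleason} A.~M.~Gleason, Measures on the closed subspaces of a Hilbert space, \emph{J. Math. Mech.} \textbf{6}, 885 (1957).

\bibitem{Csiszar} I.~Csisz\'ar, Why least squares and maximum entropy? An axiomatic approach to inference for linear inverse problems, \emph{Ann. Statist.} \textbf{19}, 2032 (1991).

\bibitem{GW} H.~Gluck and F.~W.~Warner, Great circle fibrations of the three-sphere, \emph{Duke Math. J.} \textbf{50}, 107 (1983).

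\bibitem{KW} B.~S.~Kay and R.~M.~Wald, Theorems on the uniqueness and thermal properties of stationary, nonsingular, quasifree states on spacetimes with a bifurcate Killing horizon, \emph{Phys. Rep.} \textbf{207}, 49 (1991).

\bibitem{FV} C.~J.~Fewster and R.~Verch, On a recent construction of ``vacuum-like'' quantum field states in curved spacetime, \emph{Class. Quantum Grav.} \textbf{29}, 205017 (2012).

\end{thebibliography}

\end{document}
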